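# The intrinsic element is the only canonical characteristic element of sublinear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguiar, Bastidas and Mahajan used intrinsic volumes to attach a characteristic element $\nu_t$ to every real hyperplane arrangement. We prove a sharp converse. Consider constructions compatible with subarrangements and rigid motions. Then $\nu_t$ is the only characteristic one whose coefficient at each cone with $N$ faces is at least $-o(N)$. No continuity, monotonicity or measurability is assumed. In every dimension $n\ge4$ this fails for $O(N)$, even for families that are multiplicative in $t$. The main step is a spherical Hadwiger theorem under the same one-sided growth condition.

## 1. Introduction

Let $\mathcal A$ be an essential affine hyperplane arrangement in Euclidean $\mathbb R^n$. General arrangements reduce to this case by essentialization. The Tits algebra of $\mathcal A$ has a basis $\mathsf H_F$ indexed by the closed faces, with $\mathsf H_F\mathsf H_G=\mathsf H_{FG}$. The face $FG$ has the sign of $F$ at each hyperplane not containing $F$, and the sign of $G$ at the others. An element $w=\sum_Fw^F\mathsf H_F$ is *characteristic of parameter $t$* if
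$$\chi_X(w):=\sum_{F\subseteq X}w^F=t^{\dim X}\quad\text{for every flat }X.$$

A *cone* always means a closed convex polyhedral cone with apex $0$. It is *pointed* if it contains no line. Let $v_0,\dots,v_n$ be the conic intrinsic volumes, and let $\operatorname{rec}F$ be the recession cone of $F$. Put
$$E_k=\sum_F(-1)^{\dim F-k}v_k(\operatorname{rec}F)\,\mathsf H_F,\qquad \nu_t=\sum_{k=0}^nt^kE_k .$$

The main theorem of Aguiar, Bastidas and Mahajan [ABM] states that the *intrinsic element* $\nu_t$ is characteristic of parameter $t$. They also show that $\nu_s\nu_t=\nu_{st}$, that $\nu_1$ is the unit, and that $\nu_{-1}$ is the Takeuchi element. An arrangement has many characteristic elements, and they describe $\nu_t$ as one canonically associated to it. We determine when it is the only such element.

### Previous results

The theorem of [ABM] implies the Klivans–Swartz formula [KS]. Lofano and Paolini [LP] and Kabluchko [Ka] proved pointwise versions of that formula. Backman, Manecke and Sanyal [BMS] described the sum of any rotation-invariant valuation over the chambers of a linear arrangement. These results concern sums over faces and do not determine individual coefficients.

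The strongest uniqueness results concern valuations. A *valuation* is a real function on cones such that
$$\varphi(C)+\varphi(C\cap H)=\varphi(C\cap H^+)+\varphi(C\cap H^-)\tag{1}$$
for every linear hyperplane $H$ with closed half-spaces $H^\pm$. It is *simple* if it vanishes on cones of dimension less than $n$. An $SO(n)$-invariant valuation is known to be a linear combination of the $v_k$ in the following cases.

- It is simple and nonnegative (Schneider [Sc, Theorem 6.2]).
- It is continuous. This is the spherical Hadwiger theorem, conjectured by McMullen and proved in 2026 by Knoerr [Kn] and by Wang and Wu [WW].
- It is monotone (Fu [Fu], Lotz [L1]).
- It is simple and satisfies an integrability condition on simplicial cones (Lotz [L1, Theorem 3.8]; see also [L2]).

By Lemma 1 below, these theorems yield uniqueness statements for $\nu_t$ under corresponding regularity assumptions. We replace regularity by a growth condition and find the exact threshold.

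### New results

A *canonical family* in $\mathbb R^n$ assigns to each essential arrangement $\mathcal A$ an element $w_{\mathcal A}$ of its real Tits algebra, subject to two conditions.

- **(C1)** If $\mathcal A'\subseteq\mathcal A$ are essential, the natural algebra map sends $w_{\mathcal A}$ to $w_{\mathcal A'}$. This map takes a face of $\mathcal A$ to the smallest face of $\mathcal A'$ containing it.
- **(C2)** $w_{g\mathcal A}^{gF}=w_{\mathcal A}^F$ for every orientation-preserving isometry $g$.

Passing to common refinements shows that $w_{\mathcal A}^F$ depends only on the polyhedron $F$. We denote it by $w^F$.

Let $f(C)$ be the total number of faces of a cone $C$. Call a function $\varphi$ on pointed cones *tame* if there are signs $\varepsilon_0,\dots,\varepsilon_n$ and a function $\omega:\mathbb N\to[0,\infty)$ with $\omega(N)=o(N)$ such that
$$\varepsilon_{\dim C}\,\varphi(C)\ge-\omega(f(C))\quad\text{for all pointed cones }C.\tag{2}$$
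We may always take $\omega$ nondecreasing. Any function bounded above or below is tame. A canonical family $w$ is tame if $C\mapsto w^C$ is tame.

**Theorem A.** *Let $n\ge2$. The tame canonical families in $\mathbb R^n$ are exactly the linear combinations of $E_0,\dots,E_n$. For a tame canonical family $w$ and $t\in\mathbb R$, the following are equivalent:*

1. *$w_{\mathcal A}$ is characteristic of parameter $t$ for some $\mathcal A$;*
2. *$w_{\mathcal A}$ is characteristic of parameter $t$ for every $\mathcal A$;*
3. *$w=\nu_t$.*

**Theorem B.** *Let $n\ge2$. Every tame $SO(n)$-invariant valuation $\varphi$ on cones in $\mathbb R^n$ equals $\sum_k\varphi(\mathbb R^k)v_k$. In particular, the nonnegative invariant valuations are exactly the nonnegative combinations of the $v_k$.*

**Theorem C.** *For every $n\ge4$ there is a canonical family $\eta\ne0$ with $|\eta^C|\le f(C)$ for all pointed cones $C$, such that $\nu_t+\lambda\eta$ is characteristic of parameter $t$ for all $t,\lambda\in\mathbb R$. Moreover, the families*
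$$\tilde\nu_t=\nu_t+(t^4-1)\eta$$
*satisfy $\tilde\nu_s\tilde\nu_t=\tilde\nu_{st}$ and $\tilde\nu_{\pm1}=\nu_{\pm1}$. Theorems A and B therefore fail if $o(N)$ is replaced by $O(N)$.*

A monotone invariant valuation is bounded below on nonzero cones by its value on a ray. A continuous valuation on the compact space of all closed convex cones is bounded. So Theorem B, followed by polyhedral approximation, recovers the intrinsic-volume representation in both cases. The criteria that assume only continuity on polytopes [Kn] or integrability [L1, L2] are not formal consequences of Theorem B.

The proof of Theorem B ends with the averaging argument of Wang and Wu, as simplified by Lotz. That argument requires measurability. The new part, in Sections 4 and 5, derives continuity from the growth condition.

## 2. Canonical families and valuations

Write $[S]$ for the indicator function of a set $S$, and $G\le F$ when $G$ is a face of $F$. Part (a) of the next lemma is a classical extension theorem.

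**Lemma 1.**

(a) *A function on pointed cones satisfying (1) extends uniquely to a valuation. Every valuation is induced by a linear functional on the span of the indicator functions of cones.*

(b) *The formula $w^F=(-1)^{\dim F}\varphi(\operatorname{rec}F)$ gives a linear bijection from $SO(n)$-invariant valuations to canonical families.*

*Proof.* Adding a hyperplane either leaves a face $F$ unchanged or splits it into faces $F^+$, $F^-$ and $F^0$, with $\dim F^0=\dim F-1$. So (C1) amounts to
$$w^F=w^{F^+}+w^{F^0}+w^{F^-}.\tag{3}$$
When (3) holds, passing to common refinements shows that
$$\mu_w([\operatorname{relint}F])=w^F$$
defines a linear functional on the span of the indicators of polyhedra. The same holds for linear arrangements and cones, and for vector-valued coefficients. On pointed cones, with $w^F=(-1)^{\dim F}\varphi(F)$, relations (3) and (1) are equivalent.

(a) Taking $\varphi(F)=[F]$ gives a linear operator $\mathcal E$ with $\mathcal E[\operatorname{relint}F]=(-1)^{\dim F}[F]$. By Euler's relation,
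$$\mathcal E[F]=\sum_{G\le F}(-1)^{\dim G}[G]=(-1)^{\dim F}[\operatorname{relint}F].$$
Hence for real $\varphi$ the functional $\mu_w\circ\mathcal E$ extends $\varphi$. Cutting by the coordinate hyperplanes shows that a valuation is determined by its values on pointed cones.

(b) Recession cones commute with nonempty intersections of polyhedra. So the formula satisfies (3) and defines a canonical family. By (a) the map is injective, and every canonical family agrees on linear arrangements with one in its image.

It remains to show that a canonical family is determined by linear arrangements. Since $\mu_w$ is translation invariant, it suffices to show that the indicators of translated cones span those of all polyhedra.

Consider a product $\prod_jI_j$, where $I_j=[\ell_j\ge0]$ and the $\ell_j$ are affine functions. If the $\ell_j$ have a common zero, this is the indicator of a translated cone. Otherwise $\sum c_j\ell_j=1$ for some constants $c_j$. This gives the Varchenko–Gelfand relation
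$$\prod_{c_j<0}I_j\prod_{c_j>0}(1-I_j)=0.$$
Expanding it expresses $\prod_jI_j$ through products with fewer factors. Induction finishes the proof. ∎

We write $\mu_w(P)$ for $\mu_w([P])$. Thus $\chi_X(w)=\mu_w(X)$, and $w$ is determined by the values of $\mu_w$ on pointed cones.

The family $E_k$ corresponds to $(-1)^kv_k$, so it is canonical. The standard identity $\sum_{F\le C}(-1)^{\dim F}v_k(F)=(-1)^kv_k(C)$ (see [Mc], [AL]) gives
$$\mu_{\nu_t}(C)=\sum_kv_k(C)t^k\tag{4}$$
for pointed cones, and hence for all cones. Applied to subspaces, this gives $\chi_X(E_k)=\delta_{k,\dim X}$, which is the theorem of [ABM].

**Theorem B implies Theorem A.** The $E_k$ have bounded coefficients, so their combinations are tame. Conversely, a tame canonical family corresponds to a tame invariant valuation. By Theorem B it equals $\sum\lambda_kE_k$, and then $\chi_X(w)=\lambda_{\dim X}$. Every essential arrangement has flats of all dimensions $0,\dots,n$. So each of the three conditions says that $\lambda_k=t^k$ for all $k$. ∎

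## 3. Reduction to a cocycle

We prove Theorem B by induction on $n$. For $n\le1$ we assume $O(n)$-invariance. The statement is then immediate, since $2\varphi(\mathbb R_{\ge0})=\varphi(\{0\})+\varphi(\mathbb R)$.

Let $n\ge2$. After subtracting $\sum\varphi(\mathbb R^k)v_k$, we may assume that $\varphi$ vanishes on all subspaces. It is still tame, and we must show that $\varphi=0$. Steps 1, 2 and 5 below are standard; compare [L1, L2].

**Step 1: $\varphi$ is simple.** Its restriction to a hyperplane $H$ is tame and $O(H)$-invariant, so it vanishes by induction. By Lemma 1(a), $\varphi$ now respects every linear identity among indicators of cones that holds outside finitely many linear hyperplanes.

**Step 2: $\varphi$ is $O(n)$-invariant.** Every full-dimensional cone can be dissected into simplicial cones. So let $C$ be simplicial, with facets $F_i$ and inner unit normals $\xi_i$. Choose $p$ with $\langle p,\xi_i\rangle=1$ for all $i$. Then $p_i=p-\xi_i$ lies in the relative interior of $F_i$, and the cones
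$$C_{ij}=\operatorname{pos}(p,\,p_i,\,F_i\cap F_j),\qquad i\ne j,$$
dissect $C$. The reflection exchanging $\xi_i$ and $\xi_j$ exchanges $C_{ij}$ and $C_{ji}$. For $g\in O(n)$ with $\det g=-1$, it follows that $\varphi(gC_{ij})=\varphi(C_{ji})$. Summing gives $\varphi(gC)=\varphi(C)$.

**Step 3: $\varphi$ vanishes on orthogonal products.** Let $U$ be a subspace of dimension $k$, with $0<k<n$. Fix a pointed full-dimensional cone $D\subseteq U^\perp$. The valuation $C\mapsto\varphi(C\times D)$ on $U$ is simple and $O(U)$-invariant. It is tame because $f(C\times D)=f(C)f(D)$. By induction,
$$\varphi(C\times D)=v_k(C)\,\varphi(U\times D).$$
By dissection this holds for all cones $D\subseteq U^\perp$. Exchanging the roles of the two factors gives $\varphi(U\times D)=v_{n-k}(D)\varphi(\mathbb R^n)=0$. Hence $\varphi(C\times D)=0$.

In particular, $\varphi$ vanishes on cones containing a line. So for every basis $x_1,\dots,x_n$,
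$$\varphi(\operatorname{pos}(-x_1,x_2,\dots,x_n))=-\varphi(\operatorname{pos}(x_1,x_2,\dots,x_n)).\tag{5}$$

**Step 4: the bound is two-sided.** Let $C$ be pointed and full-dimensional, with polar cone $C^\circ$ and normal cones $N_FC$. The Moreau decomposition dissects $\mathbb R^n$ into the orthogonal products $F\times N_FC$ for $F\le C$. By Step 3, only $F=\{0\}$ and $F=C$ contribute. Thus $\varphi(C^\circ)=-\varphi(C)$. Since $f(C^\circ)=f(C)$, condition (2) gives
$$|\varphi(C)|\le\omega(f(C)).\tag{6}$$
All other cones have value zero, so (6) holds for every cone.

**Step 5: the cocycle.** For nonzero vectors put
$$c(x_1,\dots,x_n)=\operatorname{sgn}\det(x_1,\dots,x_n)\;\varphi(\operatorname{pos}(x_1,\dots,x_n)).$$
This function is alternating, vanishes on dependent tuples, and is bounded in absolute value by $M:=\omega(2^n)$. It is multiplied by $\det g$ under $g\in O(n)$. By (5), it is unchanged when an argument is multiplied by a nonzero scalar. Moreover,
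$$\sum_{i=0}^n(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_n)=0.\tag{7}$$

Indeed, (7) is trivial unless the vectors span $\mathbb R^n$. If they do, permute and rescale them so that $x_1,\dots,x_n$ is a basis and $x_0=x_1+\dots+x_k$ for some $k\ge1$. Then (7) expresses the stellar subdivision of $\operatorname{pos}(x_1,\dots,x_n)$ at $x_0$.

## 4. Cones with a thin direction

This is the only place in the inductive step where we use $\omega(N)=o(N)$ directly.

**Lemma 2.** *For every $\epsilon>0$ there is $\delta>0$ with the following property. Let $C$ be a full-dimensional simplicial cone with unit generators $x_i$ and unit facet normals $\xi_i$. Suppose that a unit vector $u$ satisfies*
$$|\langle u,x_i\rangle|\le\delta\quad\text{and}\quad|\langle u,\xi_i\rangle|\le\delta\qquad(1\le i\le n).$$
*Then $|\varphi(C)|\le\epsilon$.*

*Proof.* Take $\delta\le1/2$. The projections of the $2n$ vectors $x_i,\xi_i$ to $u^\perp$ then have length at least $1/2$. Hence, for a constant $\kappa>0$ depending only on $n$, there is a unit vector $z\perp u$ with
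$$|\langle z,x_i\rangle|\ge\kappa\quad\text{and}\quad|\langle z,\xi_i\rangle|\ge\kappa\qquad(1\le i\le n).$$
Indeed, for small $\kappa$ a random $z$ violates each condition with probability less than $1/(2n)$.

Fix $N\ge2$ and suppose also that $\delta\le\kappa\tan\frac{\pi}{2N}$. The wedge
$$W=\Bigl\{x:\ |\langle u,x\rangle|\le\tan\tfrac{\pi}{2N}\,\langle z,x\rangle\Bigr\}$$
is a chamber of a dihedral reflection group $\Gamma$ of order $2N$. Each $x_i$ and each $\xi_i$ lies in $W$ or in $-W$.

Changing signs of generators preserves the facet hyperplanes, and by (5) it preserves $|\varphi(C)|$. So we may assume $C\subseteq W$. Choose the signs of the normals so that $\xi_i\in W$, and put $I_i=[\langle\xi_i,\cdot\rangle\le0]$.

Outside the facet hyperplanes, $[C]$ is the product of $[W]$ and $n$ factors, the $i$th being $I_i$ or $1-I_i$. Expanding, we write $\varphi(C)$ as a signed sum of at most $2^n$ terms $\varphi(D)$, where
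$$D=\{x\in W:\ \langle\xi_j,x\rangle\le0\text{ for }j\in J\},\qquad J\subseteq\{1,\dots,n\}.$$

For such a $D$, consider the $\Gamma$-invariant convex cone
$$P=\{x:\ \langle g\xi_j,x\rangle\le0\text{ for all }g\in\Gamma,\ j\in J\}.$$
Vectors $x,\xi$ in the same chamber of a finite reflection group satisfy $\langle g\xi,x\rangle\le\langle\xi,x\rangle$ for all $g$. Hence $P\cap W=D$, and therefore
$$\varphi(P)=2N\varphi(D).$$

The cone $D$ is defined by at most $n+2$ inequalities, so $f(D)\le2^{n+2}$. Each face $F$ of $P$ has a relative interior point in some chamber $gW$. Then $F\cap gW$ is a face of $gD$, and $F$ is the smallest face of $P$ containing it. Thus $f(P)\le2^{n+3}N$. By (6),
$$|\varphi(C)|\le2^n\,\frac{\omega(2^{n+3}N)}{2N}.$$
This is at most $\epsilon$ when $N$ is large. ∎

## 5. Colliding generators

**Proposition 3.** *Let $2\le m\le n$. Fix a vector $o$ and a list $R$ of $n-m$ vectors such that $(o,R)$ is linearly independent. Then*
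$$c(x_1,\dots,x_m,R)\to0\qquad\text{as }x_1,\dots,x_m\to o.$$

*Proof.* We use descending induction on $m$. First,
$$\sum_{i=0}^m(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_m,R)\to0\qquad\text{as }x_0,\dots,x_m\to o.\tag{8}$$
For $m=n$ this is (7). For $m<n$, apply (7) to $(x_0,\dots,x_m,R)$. The terms omitting an entry of $R$ tend to zero by the case $m+1$.

**Reduction to a sphere.** Let $L=\operatorname{span}R$ and $V=L^\perp$, so $\dim V=m$. Let $\pi$ be the orthogonal projection onto $V$. After rescaling, $o=\ell+e$ with $\ell\in L$ and $e$ a unit vector of $V$. For $x$ near $o$ put
$$\bar x=\ell+\pi x/|\pi x|.$$
Then $\bar x\to o$ as $x\to o$, and $(\bar x,x,R)$ is linearly dependent. Taking $x_0=\bar x_1$ in (8) shows that replacing $x_1$ by $\bar x_1$ changes $c(x_1,\dots,x_m,R)$ by a quantity tending to zero. The same applies to the other arguments. So it suffices to prove that
$$\Psi(y_1,\dots,y_m):=c(\ell+y_1,\dots,\ell+y_m,R)$$
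tends to zero as the unit vectors $y_i\in V$ tend to $e$.

From now on, a *point* is a sequence of unit vectors of $V$ converging to $e$. We suppress the index, and write $A\approx B$ when $A-B\to0$. Three distinct points form a *sliver* if the angles between the three lines spanned by their differences tend to zero. The function $\Psi$ has the following properties, where $S$ denotes any list of remaining points.

- **(P1)** $\Psi$ is alternating and $SO(V)$-invariant, vanishes on dependent tuples, and satisfies $|\Psi|\le M$.
- **(P2)** If $x,y,z$ lie on a great circle, then $\Psi(x,z,S)\approx\Psi(x,y,S)+\Psi(y,z,S)$.
- **(P3)** If three of the arguments form a sliver, then $\Psi\approx0$.

For the invariance in (P1), extend rotations of $V$ by the identity on $L$. The rest of (P1) is inherited from $c$. Property (P2) follows from (8), since the terms containing all of $x,y,z$ vanish.

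To prove (P3), let $y_1,y_2,y_3$ be the sliver. We may discard the indices at which the tuple is dependent. Put $u=(y_1-y_2)/|y_1-y_2|$. Then $u\perp L$ and $\langle u,y_1\rangle=|y_1-y_2|/2\to0$. So $u$ is asymptotically orthogonal to every generator of
$$\operatorname{pos}(\ell+y_1,\dots,\ell+y_m,R).$$
Every facet hyperplane of this cone contains two of $\ell+y_1,\ell+y_2,\ell+y_3$. It therefore contains their difference, which is asymptotically parallel to $u$. So $u$ is also asymptotically orthogonal to every facet normal. Lemma 2 now gives (P3).

**Rotating one distant point.** Let $a\ne b$ be points. Let $h$ be the rotation of the plane $\operatorname{span}(a,b)$ taking $a$ to $b$, extended by the identity on its orthogonal complement. It moves each unit vector by at most $|a-b|$. We claim that
$$\Psi(a,b,r,S)\approx\Psi(a,b,hr,S)\qquad\text{whenever }\ \frac{|a-b|}{|a-r|}\to0.\tag{9}$$

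Identify the plane with $\mathbb C$ so that $a=1$ and $b=e^{i\theta}$, with $\theta\to0$. The projection $\zeta$ of $r$ to the plane tends to $1$. Write
$$hr-r=(e^{i\theta}-1)\zeta=\lambda b-\lambda'a,\qquad\lambda,\lambda'\in\mathbb R.$$
Comparing imaginary parts gives $\lambda\to1$. Comparing real parts then gives $\lambda'\to1$. Let $q$ be the unit vector in the direction of
$$r+\lambda b=hr+\lambda'a.$$
It lies on the short arc from $b$ to $r$ and on the short arc from $a$ to $hr$. It divides each arc in a ratio tending to $1$. By (P2),
$$\begin{aligned}\Psi(a,b,r,S)&\approx\Psi(a,b,q,S)+\Psi(a,q,r,S),\\ \Psi(a,b,hr,S)&\approx\Psi(a,b,q,S)+\Psi(q,b,hr,S).\end{aligned}$$

The points $b,q,r$ lie on a great-circle arc whose length tends to zero, so they form a sliver. The ratio of $|a-b|$ to each of their mutual distances tends to zero. Hence $a,q,r$ also form a sliver. In the same way $a,q,hr$ form a sliver, and so do $b,q,hr$. By (P3), the last term in each line tends to zero. This proves (9).

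**Tuples with a short edge.** Suppose that $a\ne b$ and that $\mathbf r=(r_1,\dots,r_{m-2})$ satisfies $|a-b|/|a-r_i|\to0$ for every $i$. The list $\mathbf r$ is empty if $m=2$. For fixed $j$, the points $h^{-j}r_i$ satisfy the same condition. Invariance and finitely many applications of (9) give
$$\Psi(h^ja,h^{j+1}a,\mathbf r)=\Psi(a,b,h^{-j}\mathbf r)\approx\Psi(a,b,\mathbf r).$$
The points $h^ja$ lie on one great circle. So for every fixed $N$, (P2) gives
$$\Psi(a,h^Na,\mathbf r)\approx N\,\Psi(a,b,\mathbf r).$$
Thus $\limsup|\Psi(a,b,\mathbf r)|\le M/N$ for every $N$, and $\Psi(a,b,\mathbf r)\approx0$.

**Arbitrary tuples.** Let $y_1,\dots,y_m$ be points, which we may assume independent. Let $d\to0$ be their diameter. Call a point *far* if it is at distance $\sqrt d$ from one of the $y_i$. Its distance from every $y_i$ is then asymptotic to $\sqrt d$.

Suppose a tuple consists of distinct $y_i$ and far points, and contains at least three of the $y_i$. Choose two of these, $y$ and $y'$, and a far point $p$ on their great circle. By (P2),
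$$\Psi(y,y',S)\approx\Psi(y,p,S)+\Psi(p,y',S).$$
Each tuple on the right contains one fewer of the $y_i$. Starting from $(y_1,\dots,y_m)$, we reach $2^{m-2}$ tuples, each consisting of two of the $y_i$ and $m-2$ far points. The previous case applies to each of them. Hence $\Psi(y_1,\dots,y_m)\approx0$. ∎

## 6. End of the proof of Theorem B

Fix a basis $x_1,\dots,x_n$. Put
$$H_i=\operatorname{span}(x_j:j\ne i),\qquad g_i(x)=c(x_1,\dots,x_{i-1},x,x_{i+1},\dots,x_n).$$
Let $o\notin H_i$. By (7), $g_i(x)-g_i(o)$ is a signed sum of terms $c(x,o,R)$, where $R$ consists of $n-2$ of the vectors $x_j$ with $j\ne i$. By Proposition 3 with $m=2$, these terms tend to zero as $x\to o$. So $g_i$ is continuous outside $H_i$. It is also bounded, and hence integrable on the unit sphere.

We now average as in [WW] and [L1]. Reflection in $H_i$ changes the sign of $g_i$, so $g_i$ has mean zero. By (7),
$$c(x_1,\dots,x_n)=\sum_ig_i(x)\quad\text{for every unit vector }x.$$
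Taking the mean gives $c(x_1,\dots,x_n)=0$. Thus $\varphi$ vanishes on simplicial cones, and hence on all cones. This proves Theorem B, and with it Theorem A. ∎

**Remark.** For $n=2,3$, both theorems hold for an arbitrary function $\omega$ in (2). For $n=2$, the number $f(C)$ is bounded. For $n=3$, Steps 1–3 of Section 3 use only the cases of dimension at most two. Then (5) gives $\varphi(C)=\varphi(-C)=-\varphi(C)$ for simplicial $C$. So the range $n\ge4$ in Theorem C is exact.

## 7. Sharpness: proof of Theorem C

We twist hyperbolic volume by a discontinuous automorphism of $\mathbb C$, whose existence uses the axiom of choice. Such twists, and volumes of simplices relative to a complex quadric, come from the theory of scissors congruence [Du, Go]. We give a direct construction in order to control growth.

### 7.1 A bounded cocycle on a quadric

Let $\operatorname{vol}$ denote the signed volume of a geodesic tetrahedron with vertices in $\mathbb H^3\cup\partial\mathbb H^3$, where $\partial\mathbb H^3=\mathbb P^1(\mathbb C)$. We use the following standard facts. This function is bounded, satisfies the five-term cocycle identity, and vanishes on coplanar tuples. Isometries preserve or reverse its sign according to their orientation. On ideal tuples it is therefore Möbius invariant and odd under complex conjugation.

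Identify $\mathbb C^4$ with the $2\times2$ matrices by
$$x\mapsto\begin{pmatrix}x_0+ix_1&x_2+ix_3\\-x_2+ix_3&x_0-ix_1\end{pmatrix}.$$
The form $\sum x_j^2$ becomes the determinant. Its quadric $Q\subset\mathbb P^3(\mathbb C)$ consists of the points $yz^{\mathsf T}$ with $y,z\in\mathbb P^1(\mathbb C)$. For $p_j=y_jz_j^{\mathsf T}$ define
$$B(p_0,\dots,p_3)=\operatorname{vol}(y_0,\dots,y_3)-\operatorname{vol}(z_0,\dots,z_3).$$
This function has three properties.

- **(B1)** $B$ is bounded and satisfies the cocycle identity.
- **(B2)** $B$ is multiplied by $\det g$ under $g\in O(4,\mathbb C)$.
- **(B3)** $B$ vanishes on tuples contained in a nondegenerate hyperplane.

Property (B1) is inherited from $\operatorname{vol}$. For (B2), the group is generated by left and right multiplications by $SL_2(\mathbb C)$, together with transposition. Transposition is a reflection and exchanges $y$ and $z$. For (B3), a nondegenerate hyperplane meets $Q$ in $\{y^{\mathsf T}Az=0\}$ with $A$ invertible. On this set $z$ is a Möbius function of $y$.

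We extend $B$ to tuples whose first entry is a point $x\notin Q$. Let $s$ be the reflection in $x^\perp$. The prism operator
$$P(p_0,\dots,p_k)=\sum_j(-1)^j(sp_0,\dots,sp_j,p_j,\dots,p_k)$$
satisfies $\partial P+P\partial=\mathrm{id}-s$, where $\partial$ is the usual boundary of ordered tuples. For $p_1,p_2,p_3\in Q$ put
$$B(x,p_1,p_2,p_3)=\tfrac12B\bigl(P(p_1,p_2,p_3)\bigr).$$

Boundedness and (B2) persist. So does (B3), since $s$ preserves every hyperplane containing $x$. For $\mathbf p\in Q^4$ we have
$$B(P\partial\mathbf p)=B(\mathbf p)-B(s\mathbf p)=2B(\mathbf p).$$
This is the cocycle identity for the five points $(x,\mathbf p)$.

### 7.2 A valuation in dimension four

**Lemma 4.** *There is a nonzero simple $O(4)$-invariant valuation $\psi$ on $\mathbb R^4$ that vanishes on cones containing a line, and such that $|\psi(C)|$ is at most a constant times the number of facets of $C$.*

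*Proof.* Let $\rho=8^{-1/4}$. Since $8X^4-1$ is irreducible over $\mathbb Q$, there is an automorphism $\sigma$ of $\mathbb C$ with $\sigma(\rho)=i\rho$. We apply $\sigma$ coordinatewise.

For a real subspace $U$, let $U^\sigma$ be the complex span of $\sigma(U)$. Since $\sigma$ preserves nonvanishing of Gram determinants, $U^\sigma$ is nondegenerate and has the same dimension as $U$. For each $U\ne0$ choose $p_U\in\mathbb P(U^\sigma)$, with $p_U\in Q$ if $\dim U\ge2$. Write $p_F$ for $p_{\operatorname{span}F}$, and define
$$\psi(C)=\sum_{F_1<F_2<F_3<F_4=C}\operatorname{or}(F_\bullet)\,B(p_{F_1},p_{F_2},p_{F_3},p_{F_4}).$$
The sum is over flags of faces with $\dim F_j=j$. The sign $\operatorname{or}(F_\bullet)$ is that of the determinant of relative interior points of $F_1,\dots,F_4$.

There are no such flags unless $C$ is pointed and four-dimensional. In that case $C$ is a cone over a 3-polytope. If this polytope has $N$ facets, it has at most $3N$ edges, and so at most $12N$ flags. This gives the bound.

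*Valuation property.* Fix a complete flag of subspaces $U_1\subset\dots\subset U_4$. Its coefficient in $\psi(C)$ is obtained from $[C]$ by taking the jump across $U_3$ at generic points, then the jump of the result across $U_2$, then across $U_1$, and finally across $0$. Indeed, the jump of the indicator of a full-dimensional cone across a hyperplane is, up to the coorientation sign, the indicator of the facet spanning that hyperplane. It is zero if there is no such facet. So each coefficient is linear in $[C]$, and $\psi$ is a valuation.

*Independence of choices.* Replace $p_F$ by $p'_F$ for one face $F$, of dimension $k\ge2$. For each flag through $F$, insert $p'_F$ after $p_F$ and apply the cocycle identity. The change in that flag's term is a signed sum of terms omitting $p_{F_j}$ with $j\ne k$.

A term with $j=4$ vanishes by (B3). A term with $j<4$ does not depend on $F_j$. Exactly one other flag differs from the given flag only in position $j$, and it has the opposite orientation. So these terms cancel in pairs.

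*Invariance.* For $g\in O(4)$, the matrix $\sigma(g)$ lies in $O(4,\mathbb C)$ and has the same determinant. Compute $\psi(gC)$ with the choices $p_{gF}=\sigma(g)p_F$. Both factors in each term are multiplied by $\det g$, so $\psi(gC)=\psi(C)$.

*Nonvanishing.* Take
$$C=\operatorname{pos}(e_0,\ e_0+\rho e_1,\ e_0+\rho e_2,\ e_0+\rho e_3).$$
The map $\sigma$ sends these generators to Hermitian matrices of positive determinant. They are the vertices of a nondegenerate tetrahedron $\Delta$ in the projective model of $\mathbb H^3$. For $\dim F\ge2$, choose $p_F$ to be an ideal point of the hyperbolic span of the corresponding face of $\Delta$. Ideal points have the form $y\bar y^{\mathsf T}$, so $B=2\operatorname{vol}$ on ideal tuples.

Now let $x$ be a vertex of $\Delta$ and $\mathbf p$ an ideal triple. The reflection $s$ acts on $\mathbb H^3$ as the point reflection in $x$, which reverses orientation. Every tetrahedron in the chain $(x,P\partial\mathbf p)$ is coplanar. The cocycle identity therefore gives
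$$\operatorname{vol}(P\mathbf p)=\operatorname{vol}(x,\partial P\mathbf p)=\operatorname{vol}(x,\mathbf p)-\operatorname{vol}(x,s\mathbf p)=2\operatorname{vol}(x,\mathbf p).$$
Thus $B=2\operatorname{vol}$ in every term of $\psi(C)$.

The argument for independence of choices also applies to $\operatorname{vol}$. It lets us move each $p_F$ to an interior point of the corresponding face of $\Delta$. The sum then runs over a barycentric subdivision, so $\psi(C)=\pm2\operatorname{vol}(\Delta)\ne0$. ∎

### 7.3 Higher dimensions

Let $n\ge4$. Transport $\psi$ isometrically to every four-dimensional subspace of $\mathbb R^n$. Let $\beta(F,G)$ and $\gamma(F,G)$ be the normalized internal and external angles of $G$ at $F$. Define the $O(n)$-invariant function
$$\psi_n(C)=\sum_{G\le C,\ \dim G=4}\psi(G)\,\gamma(G,C).$$
It agrees with $\psi$ on four-dimensional cones, so it is nonzero. It vanishes on $\{0\}$ and on cones containing a line.

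To see that it is a valuation, write
$$\psi_n(C)=\sum_{\dim U=4}\psi(C\cap U)\,\Pr(y_U\in C^\circ),$$
where $y_U$ is a standard Gaussian vector in $U^\perp$. Only spans of faces contribute to this sum. So it suffices to check (1) for
$$C\mapsto\psi(C\cap U)\,[C^\circ](y),$$
with $U$ and $y\in U^\perp$ fixed. Put $C^\pm=C\cap H^\pm$ and $C^0=C\cap H$. There are three cases.

- If $\langle y,\cdot\rangle\le0$ on both $C^+$ and $C^-$, the relation reduces to (1) for $\psi$.
- If $\langle y,\cdot\rangle$ takes positive values on both, it does so on $C^0$ by convexity. All four terms vanish.
- Otherwise, say $\langle y,\cdot\rangle\le0$ on $C^-$ and $\langle y,x^+\rangle>0$ for some $x^+\in C^+$. A segment from a point of $(C^-\cap U)\setminus H$ to $x^+$ would meet $C^0$ at a point where $\langle y,\cdot\rangle>0$. This is impossible, so $C^-\cap U=C^0\cap U$. The terms for $C^-$ and $C^0$ agree, and the other two vanish.

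By Lemma 4 there is a constant $A$ such that
$$|\psi_n(C)|\le A\sum_{F\le C,\ \dim F=3}\ \ \sum_{F<G\le C,\ \dim G=4}\gamma(G,C).$$
The inner sum adds the solid angles of the facets of $N_FC$, so it equals $2v_{n-4}(N_FC)\le2$. After rescaling $\psi$, we have $|\psi_n(C)|\le f(C)$.

### 7.4 The characteristic elements

Let $\eta$ be the canonical family corresponding to $\psi_n$ under Lemma 1. Then $\eta\ne0$ and $|\eta^C|\le f(C)$.

Products of canonical families are canonical, since the maps in (C1) and (C2) are algebra homomorphisms. For faces of a linear arrangement, $FG\le C$ holds exactly when $F\le C$ and $G\subseteq T_FC:=C+\operatorname{span}F$. Hence, for canonical families $u,w$ and a pointed cone $C$,
$$\mu_{uw}(C)=\sum_{F\le C}u^F\,\mu_w(T_FC).\tag{10}$$

By (4) and the angle formula for intrinsic volumes,
$$\mu_{\nu_t}(T_FC)=\sum_{K:\,F\le K\le C}\beta(F,K)\gamma(K,C)\,t^{\dim K}.$$
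McMullen's angle relation [Mc] states that, for faces $G\le K$,
$$\sum_{F:\,G\le F\le K}(-1)^{\dim F-\dim G}\gamma(G,F)\beta(F,K)=\delta_{GK}.$$
Substituting in (10), we obtain
$$\mu_{\eta\nu_t}(C)=\sum_{\substack{G\le F\le K\le C\\ \dim G=4}}\psi(G)(-1)^{\dim F}\gamma(G,F)\beta(F,K)\gamma(K,C)\,t^{\dim K}=t^4\psi_n(C).$$

By (4), $\mu_{\nu_1}$ equals $1$ on every cone. So for $t=1$, formula (10) shows that the left side is $\mu_\eta(C)$. Thus $\mu_\eta=\psi_n$ on pointed cones, and hence on all cones. It follows that
$$\eta\nu_t=t^4\eta.$$

Since $\psi_n$ vanishes on subspaces and $\mu_\eta$ is translation invariant, $\chi_X(\eta)=0$ for every flat $X$. So $\nu_t+\lambda\eta$ is characteristic of parameter $t$.

If $F\ne\{0\}$, then $T_FC$ contains a line, and $\mu_\eta(T_FC)=0$. By (10), $u\eta=u^{\{0\}}\eta$ for every canonical family $u$. In particular, $\nu_s\eta=\eta$ and $\eta^2=0$. Using $\nu_s\nu_t=\nu_{st}$ from [ABM], we conclude that
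$$\tilde\nu_s\tilde\nu_t=\nu_{st}+(t^4-1)\eta+(s^4-1)t^4\eta=\tilde\nu_{st}.$$

Finally, $\psi_n$ is nonzero but vanishes on all subspaces, so it is not a combination of intrinsic volumes. This proves Theorem C. ∎
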